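\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\DBC}{\mathsf{DBC}}
\newcommand{\DRAT}{\mathsf{DRAT}}
\newcommand{\ER}{\mathsf{ER}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\lneg}[1]{\overline{#1}}

\title{Simulating local extensions without new variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proof system $\DBC^-$ adds blocked clauses and clause deletion to resolution, but allows no variables beyond those of the input. It is equivalent to $\DRAT$ without new variables, and it is open whether it simulates extended resolution. We show that, on formulas of bounded width, it polynomially simulates all extended resolution proofs in which each single clause depends on a limited number of extension variables. The total number of extension variables, the width, and the space of the proof are unrestricted. For every $k$-CNF with $n$ variables the limit is $\Omega(n^{1/k})$. It is $\Omega(n)$ if the formula has $O(n)$ clauses or has $\Omega(n)$ pairwise disjoint clauses. The latter class includes dense random $k$-CNFs and every 3-CNF that requires resolution proofs of size $2^{\Omega(n)}$.

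On these two classes, it follows that $\DBC^-$ polynomially simulates three dag-like systems: Frege with lines of size $O(n\log n)$, OBDD proofs with weakening and arbitrary reordering, and cutting planes with polynomially bounded coefficients. The simulations first free variables by re-encoding the input in place, and then run the given proof backward, holding one line at a time.
\end{abstract}

\section{Introduction}

\subsection{Proofs that reuse the variables of the input}

Extended resolution ($\ER$)~\cite{Tse68} lets a proof give a new name to a function of the variables it already has. The clauses defining the name are blocked, so resolution with blocked clause addition simulates $\ER$~\cite{Kul99}. If new variables are forbidden, this system and several of its generalizations have exponential lower bounds~\cite{Kul99,BT21,YH23,Yol24}.

Those lower bounds do not cover unrestricted deletion, with which a proof can remove every occurrence of a variable and then define it afresh. The system with blocked clauses, deletion, and no new variables is called $\DBC^-$. Buss and Thapen~\cite{BT21} asked whether the systems of this kind simulate $\ER$. Yolcu and Heule~\cite[Section~1.4]{YH23} asked whether $\DBC^-$ simulates any subsystem of Frege stronger than resolution.

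A simulation faces two obstacles. First, every variable of the input may be needed, and in a dense formula it is too expensive to eliminate many of them by resolution. Second, a dag-like proof keeps many lemmas available at once, each with its own extension variables, so it may need far more names than the input has. The following example shows how we approach the first obstacle.

\begin{example}
Suppose that a formula contains $x_1\lor x_2$, $x_3\lor x_4$, and $x_5\lor x_6$. Only $27$ of the $64$ assignments to these variables satisfy all three clauses, so five variables suffice to record a satisfying one. We will see that $\DBC^-$ can carry out such a re-encoding in place, however many other clauses mention the six variables.
\end{example}

For the second obstacle, we do not derive the lemmas at all. We maintain that some line of the given proof is false, and we store only the number of that line and the extension variables it depends on.

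\subsection{Related work}

\subsubsection{Proof complexity}

Without new variables, $\DBC^-$ is polynomially equivalent to $\DRAT^-$ and to the propagation and substitution redundancy systems with deletion~\cite{KRHB20,BT21,Chi26}. Our upper bounds therefore apply to all of them. Buss and Thapen~\cite[Lemma~2.2]{BT21} showed that blocked clauses simulate $\ER$ once the formula is padded with one dummy variable for each extension variable. Yolcu and Heule~\cite{YH23} obtained separations by controlling which systems can reach such variables. We add no padding and find the room inside the formula.

The closest work is that of Chi~\cite{Chi26}. On every CNF, Chi shows that $\DBC^-$ simulates $\ER$ proofs that keep logarithmically many extension variables alive at a time. On bounded-width CNFs with $O(n)$ clauses, the number rises to $\Omega(n)$ for proofs of logarithmic width. On the same sparse formulas, Chi simulates Frege proofs with $\Omega(n)$ live subformulas, as well as tree-like and logarithmic-space proofs in several systems, including versions of cutting planes and of constant-width decision diagrams. We treat bounded-width formulas of every density, and our main simulation has no restriction on the shape or space of the proof. Lemmas~\ref{lem:sparse} and~\ref{lem:log} below are essentially Chi's, as is the substitution method of Lemma~\ref{lem:decode}. We include proofs in the form we need.

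Three other ideas are borrowed. Following false lines from the conclusion back to an axiom is the usual game interpretation of a refutation~\cite{Raz95,Pud00}. Replacing a sunflower~\cite{ER60} by its kernel appears in the sparsification lemma~\cite{IPZ01}. Comparing decision diagrams through one representative path to each node goes back to Fortune, Hopcroft, and Schmidt~\cite{FHS78}.

\subsubsection{SAT solving}

$\DRAT$~\cite{WHH14} is the standard format for certifying unsatisfiability. Its variants without new variables were proposed as a way to obtain strong proofs while keeping the search space manageable~\cite{HKB20}. Solvers based on decision diagrams, in contrast, introduce an extension variable for each node~\cite{BH21}. Our results show that, on broad classes of formulas, such reasoning can be certified with the input variables alone. The constants are large, and we make no practical claim.

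\subsection{Results}

Fix constants $k\ge1$ and $c\ge1$. All implicit constants may depend on them. Let $\nu(\Gamma)$ be the largest number of nonempty clauses of $\Gamma$ that pairwise share no variable. For a $k$-CNF $\Gamma$ with $n$ variables, let
\[
\mu(\Gamma)=
\begin{cases}
n & \text{if $\Gamma$ has at most $cn$ clauses,}\\
\max\{\nu(\Gamma),\,n^{1/k}\} & \text{otherwise.}
\end{cases}
\]
We have $\mu(\Gamma)=\Omega(n)$ for sparse formulas, and with high probability for random $k$-CNFs with $\Omega(n)$ clauses. The same holds for every 3-CNF that requires resolution proofs of size $2^{\Omega(n)}$. Indeed, the variables of a maximal disjoint family meet every nonempty clause, so each assignment to them leaves a 2-CNF. This gives a resolution proof of size $8^{\nu(\Gamma)}n^{O(1)}$.

The \emph{locality} of an $\ER$ proof is the largest number of extension variables on which any one clause depends, directly or through definitions. We allow definitions by arbitrary truth tables, counted in the size of the proof. Our main result is the following.

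\begin{theorem}\label{thm:main}
There is an $\varepsilon>0$ with the following property. If a $k$-CNF $\Gamma$ with $n$ variables has an $\ER$ proof of size at most $S$ and locality at most $\max\{\varepsilon\mu(\Gamma),\log S\}$, then it has a $\DBC^-$ proof of size $(Sn)^{O(1)}$.
\end{theorem}

The proof passes through \emph{workspace proofs}. These are $\DBC$ proofs that may use and reuse a few extra variables, but that add clauses blocked only for literals of those variables. The \emph{input width} of such a proof is the largest number of input literals in one clause.

\begin{theorem}\label{thm:workspace}
There is a $\delta>0$ with the following property. If a $k$-CNF $\Gamma$ with $n$ variables has a workspace proof of size $M$ and input width $w$ with at most $\delta\mu(\Gamma)$ extra variables, then it has a $\DBC^-$ proof of size $2^{O(w)}(Mn)^{O(1)}$.
\end{theorem}

Thus every bounded-width formula has room for polynomially many reusable variables. Theorem~\ref{thm:main} yields simulations of more familiar systems.

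\begin{theorem}\label{thm:frege}
Fix a Frege system. If a $k$-CNF $\Gamma$ with $n$ variables has a dag-like Frege proof of size $S$ whose lines have size at most $L$, then it has a $\DBC^-$ proof of size $(Sn)^{O(1)}\,2^{O(L/\mu(\Gamma))}$.
\end{theorem}

\begin{theorem}\label{thm:obdd}
If a $k$-CNF $\Gamma$ with $n$ variables has a dag-like OBDD proof of size $S$ with weakening and reordering, then it has a $\DBC^-$ proof of size $(Sn)^{O(n/\mu(\Gamma))}$. The same holds for dag-like cutting planes proofs with coefficients written in unary.
\end{theorem}

When $\mu(\Gamma)=\Omega(n)$, the first bound is polynomial for $L=O(n\log n)$, and the second is always polynomial. Every resolution proof has lines of size $O(n)$. OBDD proofs are exponentially stronger than resolution already on sparse formulas~\cite{AKV04,Urq87}. All of our translations run in time polynomial in the stated size bounds.

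\subsection{Open questions}

Our results fall short of the question of Buss and Thapen. We do not determine whether $\DBC^-$ simulates $\ER$ or unrestricted Frege, and we prove no lower bound for it.

Going well beyond linearly many variables may be as hard as the whole problem. Suppose that, on every CNF with $n$ variables, $\DBC^-$ polynomially simulated all $\DBC$ proofs with at most $n^2$ variables. Unit clauses on dummy variables can be added as blocked clauses. Padding with them and applying the simulation $O(\log\log S)$ times would then turn any $\ER$ proof of size $S$ into a $\DBC^-$ proof of size $2^{(\log S)^{O(1)}}$. The following questions may be more approachable.

\begin{question}
Does Theorem~\ref{thm:main} hold with $n$ in place of $\mu(\Gamma)$ for every $k$-CNF? Does it hold with $n^{\Omega(1)}$ for every CNF of polynomial size?
\end{question}

\begin{question}
On sparse formulas, does $\DBC^-$ simulate resolution over parities, or cutting planes with coefficients written in binary?
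\end{question}

\section{Preliminaries}

All proofs are refutations, and all logarithms are binary.

\subsection{Propositional logic}

A \emph{clause} is a set of literals with no complementary pair, and $\bot$ is the empty clause. A \emph{CNF} is a set of clauses. It is a $k$-CNF if every clause has at most $k$ literals. Two clauses \emph{clash} on a variable if they contain it with opposite signs, and they are \emph{disjoint} if they share no variable. A clause $C$ \emph{subsumes} $D$ if $C\subseteq D$. We write $\Gamma\sqsupseteq\Delta$ if each clause of $\Delta$ is subsumed by a clause of $\Gamma$. If a clause $C$ shares no variable with a CNF $E$, then $C\lor E$ denotes $\{C\lor D: D\in E\}$.

Assignments may be partial. For an assignment $\alpha$, let $N(\alpha)$ be the clause of all literals that $\alpha$ makes false. For a clause $K$, let $\lneg K$ be the assignment with $N(\lneg K)=K$. The restriction $\Gamma|_\alpha$ omits the clauses that $\alpha$ satisfies and removes the false literals from the others.

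\subsection{Resolution}

Resolution derives $A\lor B$ from $A\lor v$ and $B\lor\lneg v$, where $v$ occurs in neither $A$ nor $B$. Weakening derives a clause from one that subsumes it. We refer to the next lemma as \emph{case analysis over $B$}.

\begin{lemma}\label{lem:cases}
Let $B$ be a set of variables that do not occur in a clause $D$. Suppose that, for each $a\in\{0,1\}^B$, some clause of $\Delta$ subsumes $N(a)\lor D$. Then $D$ can be derived from $\Delta$ in at most $2^{|B|+1}$ steps, using only the variables in $B\cup\var(D)$.
\end{lemma}
\begin{proof}
Derive every $N(a)\lor D$ by weakening, and resolve away the variables of $B$ one at a time.
\end{proof}

In particular, if $\Delta$ implies $D$ and the two have $t$ variables in total, then $O(2^t)$ steps suffice.

\begin{definition}
Let $Y$ be a set of variables, let $g\notin Y$, and let $f\colon\{0,1\}^Y\to\{0,1\}$. The \emph{definition of $g$ by $f$} consists of the clauses $N(a)\lor g$ for $f(a)=1$ and $N(a)\lor\lneg g$ for $f(a)=0$.

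An \emph{$\ER$ proof} of $\Gamma$ has two parts. The first is a sequence of definitions of new \emph{extension variables}, each in terms of variables of $\Gamma$ and earlier extension variables. The second is a sequence of clauses $C_1,\dots,C_T=\bot$ over these variables. Each $C_t$ belongs to $\Gamma$ or to a definition, or follows from earlier clauses by resolution or weakening. The \emph{size} is the total number of clauses in both parts.
\end{definition}

\begin{definition}
For a clause $C$, let $\dep(C)$ be the least set that contains the extension variables of $C$ and, with each member, all extension variables in its definition. The \emph{locality} of an $\ER$ proof is $\max_t|\dep(C_t)|$.
\end{definition}

The three usual clauses for $g\leftrightarrow p\land q$ follow from the truth table in a constant number of steps. An $\ER$ proof in the usual form is therefore covered, with the same locality.

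\section{Inference rules}

\begin{definition}
A clause $C$ is \emph{blocked} for $p\in C$ with respect to $\Delta$ if it clashes, on some variable other than that of $p$, with every clause of $\Delta$ that contains $\lneg p$.

A \emph{$\DBC$ derivation} changes a CNF in steps. A step adds a resolvent, a weakening, or a blocked clause, or it deletes a clause. The \emph{size} is the number of steps. A derivation is \emph{over $V$} if it mentions only variables in $V$, and it is a \emph{proof} if it reaches $\bot$. A \emph{$\DBC^-$ proof} of $\Gamma$ is a $\DBC$ proof over $\var(\Gamma)$.
\end{definition}

Whenever we say that a derivation reaches a certain CNF, it ends by deleting all other clauses.

\begin{definition}
Let $X\supseteq\var(\Gamma)$ be a set of \emph{inputs}, and let $Z$ be a disjoint set of \emph{work variables}. A \emph{workspace proof} of $\Gamma$ is a $\DBC$ proof over $X\cup Z$ in which each blocked clause is blocked for a literal of a work variable. Its \emph{workspace} is $|Z|$. Its \emph{input width} is the largest number of input literals in any of its clauses, including those of $\Gamma$.
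\end{definition}

Unless we say otherwise, $X=\var(\Gamma)$.

\subsection{Useful facts}

\begin{lemma}\label{lem:define}
Suppose that $z$ does not occur in $\Delta$. Then any definition of $z$ can be added by steps blocked for literals of $z$. Using only such blocked steps, any variable of $\Delta$ can be renamed to $z$ in $O(|\Delta|+1)$ steps.
\end{lemma}
\begin{proof}
Two clauses of a definition with opposite signs of $z$ come from different rows of the table, so they also clash elsewhere. To rename $y$, add $\lneg y\lor z$ and $y\lor\lneg z$. Resolve each old clause that mentions $y$ with one of these, and then delete all clauses that mention $y$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $\Gamma$ have a workspace proof with inputs $X$, size $M$, and input width $w$. Let $\rho$ assign some inputs, and let $\Gamma'\sqsupseteq\Gamma|_\rho$ be a CNF over $X\setminus\dom\rho$. Then $\Gamma'$ has a workspace proof with inputs $X\setminus\dom\rho$, the same workspace, and size $O(M+|\Gamma|+|\Gamma'|)$. Its input width is at most the larger of $w$ and the width of $\Gamma'$.
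\end{lemma}
\begin{proof}
Reach $\Gamma|_\rho$ by weakening, and then restrict each CNF of the given proof by $\rho$. Additions of satisfied clauses disappear. Other resolution and weakening steps become resolution or weakening steps. Two clauses that $\rho$ does not satisfy can clash only on unassigned variables, so blocked clauses remain blocked.
\end{proof}

The next lemma lets us work under an assumption while preserving the formula in all other cases.

\begin{lemma}\label{lem:assume}
Let $\Delta$ and the clause $K$ be over $V$. Suppose that $\Delta|_{\lneg K}$ has a $\DBC$ proof of size $M$ over $V\setminus\var(K)$. Then $\Delta\cup\{K\}$ can be reached from $\Delta$ over $V$ in $O(M+(|K|+1)|\Delta|)$ steps.
\end{lemma}
\begin{proof}
Assume $K\ne\bot$, since otherwise there is nothing to prove. Let
\[
\Delta'=\{C\lor\lneg p: C\in\Delta,\ p\in K\setminus C\}.
\]
Reach $\Delta'\cup(K\lor\Delta|_{\lneg K})$ by weakening. Replay the given proof with $K$ added to each clause. Blocked steps remain valid, because each replayed clause clashes with each clause of $\Delta'$ on a variable of $K$. We obtain $K$ and still have $\Delta'$.

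It remains to recover each $C\in\Delta$. If $C$ clashes with $K$, then $C\in\Delta'$. Otherwise, resolve $K$ in turn with $C\lor\lneg p$ for all $p\in K\setminus C$, or weaken $K$ if there is no such $p$.
\end{proof}

A CNF is \emph{indexed by} a set $B$ of variables if it has the form
\[
\Delta_0\cup\bigcup_{a\in\{0,1\}^B}\bigl(N(a)\lor E_a\bigr),
\]
where neither $\Delta_0$ nor any $E_a$ mentions $B$. We call $a$ an \emph{address} and $E_a$ its \emph{content}. The address is \emph{vacant} if $E_a=\{\bot\}$. Two addresses are \emph{adjacent} if they differ in exactly one variable.

\begin{lemma}\label{lem:move}
In a CNF indexed by $B$, let $a$ and $a'$ be adjacent. Let $E$ be a CNF that does not mention $B$, with $E_a\sqsupseteq E$ and $E_{a'}\sqsupseteq E$. We can change the contents of $a$ and $a'$, leaving everything else unchanged, to either
\begin{enumerate}
\item[(i)] $\{\bot\}$ and $E$, or
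\item[(ii)] $E\cup\{p\}$ and $E\cup\{\lneg p\}$, for any literal $p$ of a variable outside $B$.
\end{enumerate}
This takes $O(1+|E|+|E_a|+|E_{a'}|)$ steps, and all blocked steps are for literals of $B$.
\end{lemma}
\begin{proof}
Let $v$ be the variable on which $a$ and $a'$ differ, and let $Q=N(a)\cap N(a')$. Derive $Q\lor E$ by weakening and resolving on $v$. Then delete every clause that contains $N(a)$ or $N(a')$. Each remaining clause that mentions $v$ belongs to another address, so it clashes with $Q$.

For (i), add $N(a)$, which is blocked for its literal of $v$. For (ii), add $N(a)\lor p$ and then $N(a')\lor\lneg p$. Both are blocked for their literals of $v$, since they also clash with each other on the variable of $p$. In either case, the other required clauses are weakenings of clauses in $Q\lor E$.
\end{proof}

In particular, (i) moves the content of an address to a vacant neighbor, with no auxiliary variable.

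\section{Simulation of local $\ER$ by workspace proofs}

The result of this section holds for CNFs of any width.

\begin{theorem}\label{thm:backward}
Let $\Gamma$ have $n$ variables and an $\ER$ proof of size at most $S\ge2$ and locality $s$. Then $\Gamma$ has a workspace proof of size $(S+n+|\Gamma|)^{O(1)}$ with workspace $2s+\lceil\log S\rceil+2$. Its input width is at most the larger of $\log S$ and the width of $\Gamma$.
\end{theorem}
\begin{proof}
Let $C_1,\dots,C_T$ be the clauses of the proof. Let $\Phi_t$ consist of the definitions of all variables in $\dep(C_t)$, together with the unit clauses $\lneg p$ for $p\in C_t$. Thus $\Phi_t$ says that $C_t$ is false, and $\Phi_T$ is empty.

The work variables form two sets, $R$ and $B$, with $|R|=2s+1$ and $|B|=\lceil\log S\rceil+1$. For each $t$, fix an injection of $\dep(C_t)$ into $R$, and let $E_t$ be the resulting renaming of $\Phi_t$. Write addresses over $B$ as pairs $(t,e)$, where $e$ is the last bit and the other bits encode a number $t\ge1$.

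For $t=T,T-1,\dots,0$, we reach the following CNF indexed by $B$. Its unindexed part is $\Gamma$. The address $(i,0)$ has content $E_i$ for $1\le i\le t$, and all other addresses are vacant. When $t=0$, case analysis over $B$ gives $\bot$.

\medskip\noindent\emph{Initialization.}
At first all contents are empty. Take a spanning tree of the cube $\{0,1\}^B$ rooted at $(T,0)$. Working up from the leaves, apply Lemma~\ref{lem:move}(i) with $E=\varnothing$ to each address and its parent. All addresses except the root become vacant. Weakening and deletion then give each $(i,0)$ with $i<T$ the content $E_i$.

\medskip\noindent\emph{Two operations.}
First, we can perform on the content of one address $a$ any derivation whose blocked steps are for literals of $R$. We simply add $N(a)$ to its clauses. Blocked steps remain valid, because $\Gamma$ does not mention $R$ and the clauses of other addresses clash with $N(a)$.

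By Lemma~\ref{lem:define}, we can therefore add definitions to a content and rename its variables in $R$. If the content uses at most $2s$ of these, then $O(s)$ renamings achieve any injective relabeling. For each variable in turn, move the occupant of its target name to a spare name, and then move the variable to its target.

Second, suppose that $(t,0)$ or $(t,1)$ has content $E_i$ with $i<t$, and that all other addresses with last bit $1$ are vacant. By Lemma~\ref{lem:move}(i), we can move this content through addresses with last bit $1$ to $(i,1)$. One more application merges it with the identical content of $(i,0)$. We call this \emph{delivering} the content. It vacates the starting address and has no other net effect.

\medskip\noindent\emph{From $t$ to $t-1$.}
We must vacate $(t,0)$. There are three cases.

\begin{description}
\item[Case 1] (\emph{$C_t$ belongs to $\Gamma$ or to a definition.})
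Either $C_t\in\Gamma$, or its renaming belongs to $E_t$. Resolving it with the unit clauses in the content of $(t,0)$ gives $N(t,0)$.

\item[Case 2] (\emph{$C_t$ is a weakening of $C_i$.})
Here $\Phi_i\subseteq\Phi_t$. Turn the content into $E_i$ by deletion and renaming, and deliver it.

\item[Case 3] (\emph{$C_t$ is the resolvent of $C_i\ni v$ and $C_j\ni\lneg v$.})
The set $W=\dep(C_i)\cup\dep(C_j)$ contains $\dep(C_t)$ and has at most $2s$ elements. Add the missing definitions of variables in $W$ to the content, in their original order and under unused names from $R$. By Lemma~\ref{lem:move}(ii), split the content between $(t,1)$ and $(t,0)$, adding the renamed unit $\lneg v$ at the former and $v$ at the latter. Up to renaming, these contents include $\Phi_i$ and $\Phi_j$, respectively. Turn the first into $E_i$ and deliver it. Then turn the second into $E_j$ and deliver it.
\end{description}

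There are $O(S)$ addresses, and each content has $O(S+n)$ clauses. Each stage adds at most $2s$ definitions and performs $O(s)$ renamings and $O(\log S)$ moves, so the size is polynomial. The input literals of any clause come from a single clause of $\Gamma$, a single clause of a definition, or a unit clause. A definition in terms of $r$ variables has $2^r$ clauses, so $r\le\log S$. This bounds the input width.
\end{proof}

\section{Simulation of workspace proofs by $\DBC^-$}

\subsection{Decoders}

A \emph{decoder of arity $b$} for $X$ consists of a set $Y\subseteq X$ and, for each $x\in X$, a function
\[
d_x\colon\{0,1\}^{Y_x}\to\{0,1\},\qquad Y_x\subseteq Y,\quad |Y_x|\le b.
\]
The variables in $X\setminus Y$ are \emph{freed}. For a clause $C$, let $Y_C$ be the union of the sets $Y_x$ over the variables $x$ of $C$, and let
\[
C^*=\bigl\{N(\rho):\rho\in\{0,1\}^{Y_C}\text{ and the values }d_x(\rho)\text{ falsify }C\bigr\}.
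\]
For a CNF $\Delta$, let $\Delta^*$ be the union of the sets $C^*$ over $C\in\Delta$.

\begin{lemma}\label{lem:decode}
Let $\Gamma$ have a workspace proof with inputs $X$, workspace $s$, size $M$, and input width $w$. If a decoder of arity $b$ frees at least $s$ variables, then $\Gamma^*$ has a $\DBC$ proof over $X$ of size $2^{O(b(w+1))}M$.
\end{lemma}
\begin{proof}
Match each work variable $z$ with its own freed variable $z'$. Extend the decoder by letting $Y_z=\{z'\}$ and letting $d_z$ be the identity. Every clause $C$ of the proof has $|C^*|\le2^{bw}$, and $\bot^*=\{\bot\}$. We maintain $\Delta^*$, where $\Delta$ is the current CNF of the given proof. A deletion becomes at most $2^{bw}$ deletions. Suppose that a clause $C$ is added, and let $N(\rho)\in C^*$.

If $C$ is a weakening of $D$, then a clause of $D^*$ subsumes $N(\rho)$.

If $C$ is a resolvent of $D_1$ and $D_2$ on $v$, then each extension of $\rho$ to $Y_C\cup Y_v$ decodes to values that falsify $D_1$ or $D_2$. Case analysis over $Y_v\setminus Y_C$ therefore derives $N(\rho)$ from $D_1^*\cup D_2^*$.

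If $C$ is blocked for a literal $p$ of a work variable $z$, then every clause of $C^*$ contains the corresponding literal $p'$ of $z'$. Suppose that $N(\sigma)\in D^*$ contains $\lneg{p'}$, where $D\in\Delta$. Then $\lneg p\in D$, so $C$ and $D$ clash on some $u\ne z$. It follows that $d_u(\rho)\ne d_u(\sigma)$. Hence $N(\rho)$ and $N(\sigma)$ clash on a variable of $Y_u$, which is not $z'$. The clauses of $C^*$ can thus be added as blocked clauses in any order.
\end{proof}

\subsection{Sparse formulas}

\begin{lemma}[{compare~\cite[Theorem~5.1]{Chi26}}]\label{lem:sparse}
Let $\Gamma$ be a $k$-CNF with $n$ variables and at most $cn$ clauses. There is a decoder of arity $O(1)$ that frees at least $n/(4k^2c)$ variables, such that $\Gamma^*$ can be reached from $\Gamma$ over $\var(\Gamma)$ in $O(n)$ steps.
\end{lemma}
\begin{proof}
At least $n/2$ variables occur in at most $2kc$ clauses each. Among them, greedily choose a set $I$ of at least $n/(4k^2c)$ variables, no two of which occur in a common clause. For $v\in I$, let $Y_v$ consist of the other variables that share a clause with $v$. Let $d_v(\rho)$ be a value for $v$ that, together with $\rho$, satisfies all clauses mentioning $v$, or $0$ if there is none. All variables outside $I$ decode to themselves.

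Clauses that avoid $I$ are unchanged. Suppose that $C$ mentions $v\in I$ and that $N(\rho)\in C^*$. Then $\rho$ has domain $Y_v$. By the choice of $d_v$, each value of $v$ together with $\rho$ falsifies a clause of $\Gamma$. Case analysis over $\{v\}$ derives $N(\rho)$.
\end{proof}

\subsection{Formulas with many disjoint clauses}

\begin{lemma}\label{lem:disjoint}
Let $\Gamma$ be a $k$-CNF over $X$ with $2^ks$ pairwise disjoint nonempty clauses. There is a decoder for $X$ of arity at most $k2^k$ that frees $s$ variables, such that $\Gamma^*$ can be reached from $\Gamma$ over $X$ in $O(s|\Gamma|)$ steps.
\end{lemma}
\begin{proof}
Divide the disjoint clauses into $s$ groups of $2^k$. Call the set of variables of a group a \emph{block}, and choose one variable $z_B$ in each block $B$. The variables of $B$ will be decoded from $B\setminus\{z_B\}$ by a map
\[
d_B\colon\{0,1\}^{B\setminus\{z_B\}}\to\{0,1\}^B.
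\]
Variables outside the blocks decode to themselves. We translate one block at a time. When we come to $B$, the clauses of its group are still present, since they meet no other block.

Write each clause that meets $B$ as $C_{\mathrm{in}}\lor C_{\mathrm{out}}$, where $C_{\mathrm{in}}$ is its part over $B$. Replace it by its weakenings $N(a)\lor C_{\mathrm{out}}$ for all $a\in\{0,1\}^B$ that falsify $C_{\mathrm{in}}$. The CNF is now indexed by $B$. Let $F_a$ be the content of $a$ at this point.

If $a$ falsifies a clause of the group, then $\bot\in F_a$, and we make $a$ vacant by deletion. On every other address $a$, place a token labeled $a$. Since the clauses of the group are disjoint, the fraction of addresses with a token is at most
\[
(1-2^{-k})^{2^k}<\tfrac12.
\]
By Lemma~\ref{lem:move}(i), we can move a token and its content to an adjacent address that has no token.

We move all tokens into the half of the cube where $z_B=0$. While some token is outside this half, some address inside it has no token. Take a shortest path from the former to the latter. Move the last token on the path to its end, the preceding token to the address just vacated, and so on. The first address loses its token, the last gains one, and the occupancy of all others is unchanged. Repeating this completes the task in at most $|B|2^{|B|}=O(1)$ moves.

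For an assignment $\rho$ to $B\setminus\{z_B\}$, let $d_B(\rho)$ be the label of the token at the address that extends $\rho$ by $z_B=0$. If there is no such token, let $d_B(\rho)$ be any address that falsifies a clause of the group. In both cases, the content of the address with $z_B=0$ subsumes $F_{d_B(\rho)}$, and the address with $z_B=1$ is vacant. Case analysis over $\{z_B\}$ therefore gives $N(\rho)\lor F_{d_B(\rho)}$. Keep these clauses and the clauses that avoid $B$, and delete the rest. Each $C_{\mathrm{in}}\lor C_{\mathrm{out}}$ has now been replaced by the clauses $N(\rho)\lor C_{\mathrm{out}}$ for which $d_B(\rho)$ falsifies $C_{\mathrm{in}}$.

After the last block we have $\Gamma^*$. Each clause of $\Gamma$ meets at most $k$ blocks, so it has $O(1)$ descendants at any time. Each block therefore costs $O(|\Gamma|)$ steps.
\end{proof}

\subsection{All formulas of bounded width}

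A formula may have few disjoint clauses and yet acquire many under a small assumption. We refute such assumptions until most of the variables have disappeared.

Fix $r\ge2$. For a CNF $\Phi$ and a clause $K$, let $\Phi_K=\{C\setminus K:K\subseteq C\in\Phi\}$. Greedily choose a maximal family of pairwise disjoint nonempty clauses in $\Phi_K$. Call $K$ a \emph{kernel} of $\Phi$ if this family has at least $r$ members. The following is the sunflower argument of Erd\H{o}s and Rado~\cite{ER60}.

\begin{lemma}\label{lem:sunflower}
A $k$-CNF with no kernel has at most $(2kr)^k$ clauses.
\end{lemma}
\begin{proof}
We show that $|\Phi_K|\le(2kr)^{k-|K|}$ by downward induction on $|K|$. If $|K|=k$, then $\Phi_K\subseteq\{\bot\}$. Otherwise, the variables of the chosen family have at most $2k(r-1)$ literals, and by maximality each nonempty clause of $\Phi_K$ contains one of them. The clauses that contain a literal $p$ are counted by $|\Phi_{K\lor p}|$. Hence
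\[
|\Phi_K|\le1+2k(r-1)(2kr)^{k-|K|-1}\le(2kr)^{k-|K|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:workspace}]
Let $\delta=\min\{1/(4k^2c),\,1/(k2^{k+2})\}$, let $X=\var(\Gamma)$, and let $s\le\delta\mu(\Gamma)$ be the workspace. If $s=0$, the given proof is already a $\DBC^-$ proof, so assume $s\ge1$. Note that $|\Gamma|=n^{O(1)}$.

If $\Gamma$ has at most $cn$ clauses, apply Lemmas~\ref{lem:sparse} and~\ref{lem:decode}. If $s\le\delta\nu(\Gamma)$, then any maximal disjoint family has at least $\nu(\Gamma)/k\ge2^ks$ clauses, and Lemmas~\ref{lem:disjoint} and~\ref{lem:decode} apply.

In the remaining case $s\le\delta n^{1/k}$. Put $r=2^ks$, so that $r\le n^{1/k}/(4k)$. We maintain a $k$-CNF $\Phi\sqsupseteq\Gamma$ over $X$, starting with $\Phi=\Gamma$.

Suppose that $\Phi$ has a kernel $K$. Then $\Phi|_{\lneg K}$ contains $\Phi_K$, so it has $2^ks$ pairwise disjoint nonempty clauses. It also subsumes $\Gamma|_{\lneg K}$, so Lemma~\ref{lem:restrict} gives it a workspace proof with inputs $X\setminus\var(K)$ and workspace $s$. By Lemmas~\ref{lem:disjoint} and~\ref{lem:decode}, it has a $\DBC$ proof over $X\setminus\var(K)$ of size $2^{O(w)}(Mn)^{O(1)}$. Lemma~\ref{lem:assume} now lets us add $K$ to $\Phi$. If $K=\bot$, we are done. Otherwise, delete all clauses that properly contain $K$. There are at least $r\ge2$ of them, so $|\Phi|$ decreases, while $\Phi\sqsupseteq\Gamma$ still holds.

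After at most $|\Gamma|$ rounds, $\Phi$ has no kernel. By Lemma~\ref{lem:sunflower}, it mentions at most
\[
k(2kr)^k\le kn/2^k\le n/2
\]
variables. Let $\rho$ set all other variables of $X$ to $0$. Then $\Phi\sqsupseteq\Gamma|_\rho$, so Lemma~\ref{lem:restrict} gives a workspace proof of $\Phi$ whose inputs avoid $\dom\rho$. Since $|\dom\rho|\ge n/2\ge s$, we can rename its work variables into $\dom\rho$. This completes a proof over $X$.
\end{proof}

\subsection{Logarithmic workspace}

For very long proofs, the line number stored in Theorem~\ref{thm:backward} may not fit into $\delta\mu(\Gamma)$ variables. In that range we can afford to branch.

\begin{lemma}[{compare~\cite[Theorems~4.4 and~4.5]{Chi26}}]\label{lem:log}
If a CNF $\Gamma$ with $n$ variables has a workspace proof of size $M$ and workspace $j$, then it has a $\DBC^-$ proof of size $2^{O(j)}(M+n+|\Gamma|)^{O(1)}$.
\end{lemma}
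\begin{proof}
We first construct a proof over $X\cup\{f\}$, where $X$ is the set of inputs and $f$ is one spare variable. If $|X|\le j$, use case analysis over $X$. Otherwise, fix a set $U$ of $j$ inputs. We derive $N(a)$ for each $a\in\{0,1\}^U$ in turn, and finish by case analysis over $U$.

To derive $N(a)$, define $f$ as the indicator of $a$. The restriction of the current CNF by $f=1$ contains $\Gamma$ and all $N(a')$ with $a'\ne a$. From it we reach $\Gamma|_a$ by case analysis over $U$. The variables of $U$ are then unused, so they can serve as the work variables in the proof of $\Gamma|_a$ given by Lemma~\ref{lem:restrict}. Lemma~\ref{lem:assume} yields $\lneg f$. Resolve this with $N(a)\lor f$, and delete the clauses that mention $f$.

To dispense with $f$, take a clause $p_1\lor\dots\lor p_\ell$ of $\Gamma$, and let $K_i=p_1\lor\dots\lor p_i$. Suppose that we have $\Gamma$ and $K_i$, with $i\ge1$. Under $\lneg{K_{i-1}}$, the clause $K_i$ becomes the unit $p_i$. From this restriction we reach $\Gamma|_\rho$, where $\rho$ extends $\lneg{K_{i-1}}$ by making $p_i$ true. The variable of $p_i$ is now spare. Lemma~\ref{lem:restrict} and the first part of the proof therefore refute $\Gamma|_\rho$ over $X\setminus\var(K_{i-1})$, and Lemma~\ref{lem:assume} yields $K_{i-1}$. After $\ell\le n$ rounds we have $K_0=\bot$.
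\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=\delta/3$ and $h=\lceil\log S\rceil+2$. Theorem~\ref{thm:backward} gives a workspace proof of polynomial size, input width at most $\max\{k,\log S\}$, and workspace at most $3\max\{\varepsilon\mu(\Gamma),h\}$. If $h\le\varepsilon\mu(\Gamma)$, apply Theorem~\ref{thm:workspace}. Otherwise, apply Lemma~\ref{lem:log} with $j\le3h$.
\end{proof}

\section{Simulation of Frege with short lines}

Fix a Frege system whose connectives have arity at most two. A proof of $\Gamma$ is a sequence of formulas ending in the constant $0$. Each is a clause of $\Gamma$ or follows from earlier lines by one of finitely many sound schematic rules. The size of a formula is its number of nodes. By substituting $0$ for other variables, we may assume that only variables of $\Gamma$ occur.

\begin{lemma}\label{lem:frege}
Let a $k$-CNF have a Frege proof of size $S$ with lines of size at most $L$. For every integer $t\ge1$, it has an $\ER$ proof of size $2^{O(t)}S$ and locality $O(L/t+1)$.
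\end{lemma}
\begin{proof}
We associate a variable $g_\theta$ and a formula $\tp(\theta)$ with every subformula $\theta$ in the proof. Call $\theta$ \emph{large} if $\tp(\theta)$ has more than $t$ nodes. For an input variable $x$, let $g_x=\tp(x)=x$. For any other $\theta$, form $\tp(\theta)$ by replacing each immediate subformula $\eta$ with $g_\eta$ if $\eta$ is large, and with $\tp(\eta)$ otherwise. Then $\tp(\theta)$ has at most $2t+1$ nodes. Define the extension variable $g_\theta$ by the truth table of $\tp(\theta)$.

Within the tree of a line, the tops of the large nodes occupy disjoint sets of at least $t$ edges each. There are thus at most $L/t$ large nodes, and $|\dep(g_\theta)|\le L/t+1$ for every $\theta$.

Suppose that $\theta=\eta_1\circ\eta_2$. The clauses expressing $g_\theta\leftrightarrow(g_{\eta_1}\circ g_{\eta_2})$ are implied by the definitions of $g_\theta$ and of those $g_{\eta_i}$ for which $\eta_i$ is neither large nor a variable. These definitions have at most $2t+4$ variables in total. Lemma~\ref{lem:cases} derives the clauses in $2^{O(t)}$ steps, with locality at most $L/t+3$. Connectives of smaller arity are treated in the same way.

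We now derive the unit $g_\theta$ for each line $\theta$ in order. If $\theta$ is a clause of $\Gamma$, the unit is implied by that clause and the clauses above for its $O(k)$ subformulas. If $\theta$ follows by a rule, it is implied by the units for the premises and the clauses above for the $O(1)$ subformulas that correspond to nodes of the schema. In each case, Lemma~\ref{lem:cases} gives a derivation involving $O(1)$ variables, and hence with locality $O(L/t+1)$. The unit for the last line contradicts the definition of $g_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frege}]
Apply Lemma~\ref{lem:frege} with $t=\lceil AL/\mu(\Gamma)\rceil$ for a sufficiently large constant $A$. The locality is at most $\max\{\varepsilon\mu(\Gamma),O(1)\}$. Theorem~\ref{thm:main} applies after increasing the size bound by a constant factor.
\end{proof}

\section{Simulation of OBDD proofs and cutting planes}

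An \emph{OBDD proof} of $\Gamma$~\cite{AKV04,IKRS20} is a sequence of ordered binary decision diagrams over $\var(\Gamma)$, each with its own variable order, the last of which computes $0$. Each diagram
\begin{itemize}
\item computes a clause of $\Gamma$,
\item is implied by at most two earlier diagrams that have the same order as it does, or
\item computes the same function as an earlier diagram, in any order.
\end{itemize}
The size $S$ is the total number of nodes.

We may take each diagram to have layers $0,\dots,n$, where layer $i-1$ tests the $i$th variable of its order. The nodes of each layer are named by the strings in $\{0,1\}^\omega$, with $1\le\omega=O(\log S)$. There is a start node in layer $0$, and a node in layer $n$ accepts if the first bit of its name is $1$.

Fix $t\ge1$, and call the layers $0,t,2t,\dots$ and $n$ \emph{checkpoints}. For each diagram and each checkpoint after layer $0$, introduce $\omega$ extension variables that name the node reached there. Define them by truth tables in terms of the variables for the previous checkpoint and the at most $t$ inputs tested in between. A diagram thus has $\omega\lceil n/t\rceil$ variables, one of which is its \emph{output}. We identify a node at a checkpoint with the corresponding assignment to these variables. The start node is the empty assignment.

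\begin{lemma}\label{lem:sameorder}
Take at most three diagrams with the same order and an assignment $\rho$ to some inputs. Let $C$ be a clause over their outputs that is true on every input extending $\rho$. Then $N(\rho)\lor C$ can be derived from their definitions in $2^{O(\omega+t)}n$ steps, with no other extension variables.
\end{lemma}
\begin{proof}
Call a tuple $u$ of nodes at a checkpoint, one from each diagram, \emph{reachable} if some input extending $\rho$ leads to it. We derive $N(\rho)\lor N(u)$ for every unreachable $u$, one checkpoint at a time. Use case analysis over the tuple $u'$ at the previous checkpoint and the inputs tested in between that $\rho$ leaves unassigned. If $u'$ is unreachable, we already have a subsuming clause. Otherwise, these values lead to a reachable tuple, which differs from $u$, so a clause of a definition subsumes the case.

At the last checkpoint, every tuple that falsifies $C$ is unreachable. Case analysis over the variables of this checkpoint that are not in $C$ gives $N(\rho)\lor C$.
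\end{proof}

\begin{lemma}\label{lem:obdd}
A $k$-CNF with an OBDD proof of size $S$ has an $\ER$ proof of size $2^{O(t)}(Sn)^{O(1)}$ and locality at most $4\omega\lceil n/t\rceil$.
\end{lemma}
\begin{proof}
We derive the output of each line as a unit clause, never mentioning more than four diagrams in one clause.

If a line with output $o$ computes $C\in\Gamma$, then Lemma~\ref{lem:sameorder} gives $N(\rho)\lor o$ for every assignment $\rho$ to $\var(C)$ that satisfies $C$. Together with $C$, these yield $o$ by case analysis. If a line is implied by earlier lines of the same order, the lemma gives the clause expressing that implication. For the last line, it also gives the negation of the output, which completes the proof.

It remains to handle reordering. Let $D$ and $D'$ compute the same function, with outputs $o$ and $o'$, and suppose that we have derived $o$. As in the proof of Lemma~\ref{lem:sameorder}, derive $N(u)$ for every unreachable checkpoint node $u$ of $D$. For each reachable checkpoint node $u$, fix values of the previously tested inputs that lead to $u$. Let $D'_u$ be the diagram obtained by hard-wiring these values into $D'$. It has the order of $D'$ and computes the function that $D$ computes from $u$. Introduce its variables, and call its output $o'_u$.

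For each reachable $u$, we derive the two clauses expressing
\begin{equation}\label{eq:hybrid}
N(u)\lor(o'\leftrightarrow o'_u).
\end{equation}
For the start node, Lemma~\ref{lem:sameorder} gives them directly. For a reachable node $v$ at a later checkpoint, use case analysis over the node $u$ at the previous checkpoint and the values $a$ of the inputs tested in between. If $u$ is unreachable, or if $a$ does not lead from $u$ to $v$, then we already have a subsuming clause. Otherwise, $D'_u$ and $D'_v$ agree on all inputs extending $a$, so Lemma~\ref{lem:sameorder} gives $N(a)\lor(o'_u\leftrightarrow o'_v)$. Resolving with~\eqref{eq:hybrid} on $o'_u$ gives
\[
N(u)\lor N(a)\lor(o'\leftrightarrow o'_v),
\]
as required. These clauses mention only $D$, $D'$, $D'_u$, and $D'_v$, and $D'_u$ disappears before the cases are combined.

Finally, consider a node $v$ in the last layer of $D$. If it is unreachable, we have $N(v)$. If it rejects, the unit $o$ subsumes $N(v)$. Otherwise, $D'_v$ computes $1$, so Lemma~\ref{lem:sameorder} gives $o'_v$, and~\eqref{eq:hybrid} gives $N(v)\lor o'$. Case analysis yields $o'$.
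\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obdd}]
Apply Lemma~\ref{lem:obdd} with $t=\lceil8\omega n/(\varepsilon\mu(\Gamma))\rceil$. The locality is at most
\[
\varepsilon\mu(\Gamma)/2+4\omega\le\max\{\varepsilon\mu(\Gamma),8\omega\}.
\]
The size is at most some $S'=(Sn)^{O(n/\mu(\Gamma))}$, and we may take $S'\ge2^{8\omega}$. Theorem~\ref{thm:main} gives the first claim.

A linear inequality with integer coefficients $a_1,\dots,a_n$ is computed, in any order, by a diagram of width at most $2\sum_i|a_i|+1$ that stores the partial sum. The rules of cutting planes~\cite{CCT87} are sound over Boolean values and have at most two premises. A cutting planes proof with unary coefficients therefore gives an OBDD proof of polynomially related size, and the second claim follows.
\end{proof}

\end{document}
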